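\documentclass[11pt,reqno]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
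\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\sh}{\mathsf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\ox}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\pr}[2]{\langle #1\mid #2\rangle}
\newcommand{\Discp}{\mathrm{Disc}^\times}
\newcommand{\gglob}{\g_{\mathrm{Global}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Manin triples of higher current algebras]{Manin triples of higher current algebras in all dimensions: existence, uniqueness, and Drinfeld doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfonsi and Young attached a homotopy Manin triple of dg Lie algebras to any finite set of points in $\CC^2$, no two of which share a coordinate. We treat every dimension $n\geq2$ and arbitrary smooth marked points on an arbitrary variety. A sheaf of Lie algebras gives a homotopy Manin triple exactly when it is acyclic. In contrast to dimension one, the triple is then unique up to equivalence, and is a direct sum of local triples.

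We also remove the homotopies. The triple is equivalent to one in which every axiom holds exactly, and indeed to the completed Drinfeld double of a shifted dg Lie bialgebra with finite-dimensional weight spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Manin triples from marked points}
Let $\g$ be a finite-dimensional complex Lie algebra with a nondegenerate invariant symmetric form $\kappa$. The splitting of Laurent series into regular and polar parts,
\begin{equation}\label{classical}
\g\ox\CC((z))=\g\ox\CC[[z]]\ \oplus\ \g\ox z^{-1}\CC[z^{-1}],
\end{equation}
is a Manin triple for the residue pairing. The first summand is the full dual of the second, and the triple is the completed Drinfeld double of the Lie bialgebra $\g\ox\CC[z]$ whose quantization is the Yangian \cite{Dr}. There are many other complements to the regular part. They come from acyclic sheaves of Lie algebras on curves, and for simple $\g$ they account for the rational, trigonometric and elliptic $r$-matrices \cite{BD,BG,Ab}.

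Now let $n\geq2$, put $O=\CC[[z_1,\dots,z_n]]$, and let $\Discp_n$ be the complement of the closed point in $\Spec O$. Following Faonte, Hennion and Kapranov \cite{FHK}, one replaces Laurent series by derived sections over $\Discp_n$. For $N$ marked points this gives dg Lie algebras
\begin{equation}\label{pair}
\fa_+=(\g\ox O)^{\oplus N}\ \longrightarrow\ \fa=\bigl(\g\ox R\Gamma(\Discp_n,\cO)\bigr)^{\oplus N},
\end{equation}
and $\fa$ has a residue pairing of degree $n-1$.

Alfonsi and Young \cite{AY} defined \emph{homotopy Manin triples}, in which the splitting, the nondegeneracy and the isotropy are required only up to homotopy. An earlier $L_\infty$ notion is due to Kravchenko \cite{Kr}. The main theorem of \cite{AY} completes a ``rectilinear'' version of \eqref{pair} to such a triple, by means of a dg Lie algebra built from rational functions. It assumes that $n=2$, that $\g$ is simple, and that the marked points lie in $\CC^2$ with no two sharing a coordinate.

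It is natural to ask in what generality such triples exist, how many there are, and whether the homotopies are needed. This paper answers these three questions.

\subsection{Existence and uniqueness}
Let $S$ be a set of $N$ smooth points on a variety $X$ of dimension $n$. Let $\cL$ be a coherent sheaf of Lie algebras whose completion at each point of $S$ is $\g\ox O$. Theorem~\ref{thm: global} says that
\[
\fa_-=R\Gamma(X\setminus S,\cL)
\]
completes \eqref{pair} to a homotopy Manin triple if and only if $H^\bullet(X,\cL)=0$. In particular every configuration of points in $\CC^n$ gives a triple. The mechanism is the local-to-global sequence of \cite[Proposition 1.1.4]{FHK}, whose relevance was pointed out in \cite{AY}.

Theorem~\ref{thm: unique} is a classification: \emph{all} ways of completing \eqref{pair} to a homotopy Manin triple are equivalent. For simple $\g$ this remains true when the pairing is allowed to vary. So the trichotomy of dimension one collapses for $n\geq 2$. Up to equivalence the global triple does not depend on $X$, on $\cL$, or on the positions of the points. The global triple of \cite{AY} is itself equivalent to a direct sum of local ones (Corollary~\ref{cor: AY}).

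Our equivalences are zigzags of dg Lie quasi-isomorphisms which preserve the pairings exactly. They concern one configuration at a time. We make no claim about families over configuration space, for which models of derived sections have been developed in \cite{FGY,GWW}.

\subsection{Strict triples and Drinfeld doubles}
We model $R\Gamma(\Discp_n,\cO)$ by differential forms on a cube. In this model, separating the regular and polar parts with respect to \emph{one} coordinate gives a triple satisfying all the axioms exactly (Theorem~\ref{thm: local}). By uniqueness, each triple above is equivalent to a strict one with the same $\fa$.

This is still weaker than \eqref{classical}. The pairing on polynomial forms has zero radical, but neither half is the dual of the other, so one does not yet have a Lie bialgebra. Our main result, Theorem~\ref{thm: double} with Corollary~\ref{cor: main}, closes this gap. We construct a dg Lie bialgebra, with cobracket of degree $n-1$,
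\[
\fh=\bigoplus_{\alpha\in\ZZ_{\geq0}^n}\fh_\alpha,\qquad \dim\fh_\alpha<\infty,\qquad \fh_0=\g,\qquad H(\fh)\cong\g\ox\CC[z_1,\dots,z_n],
\]
such that each triple above is equivalent to the direct sum of $N$ copies of the double
\[
\prod_\alpha\fh_\alpha\ \oplus\ \bigoplus_\alpha\sh^{1-n}\fh_\alpha^*.
\]
Here $\sh^{-k}$ raises degrees by $k$. This is the exact analog of \eqref{classical}.

The bialgebra $\fh$ is the Harrison complex of a shifted Poisson algebra. That such complexes are shifted Lie bialgebras is an idea we take from Tamarkin \cite{Ta} and Safronov \cite{Sa}. Our task is to find a Poisson algebra of finite type and to identify the resulting double with the higher current algebra. For $1$-shifted Manin triples in general, and examples in one loop variable, see \cite{NP}.

Some resolution of this kind is unavoidable. By Proposition~\ref{prop: sharp}, unless $\g$ is nilpotent neither the differential nor the cobracket of $\fh$ can vanish, although the cobracket is zero on cohomology. Moreover the commutative algebra of derived sections has no model with finite-dimensional weight spaces, so the double cannot be obtained by tensoring $\g$ with one.

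\subsection{Outline}
Section~\ref{sec: defs} fixes the definitions. The local and global triples are constructed in Sections~\ref{sec: local} and~\ref{sec: global}, and uniqueness is proved in Section~\ref{sec: unique}. The Drinfeld double occupies Section~\ref{sec: double}, and Section~\ref{sec: sharp} contains the obstructions to smaller models.

\section{Homotopy Manin triples and their equivalences}\label{sec: defs}
We work over $\CC$. Throughout, $n\geq2$, and $(\g,\kappa)$ is as in the introduction, with $\g\neq0$.

\subsection{Triples}
A \emph{pairing of degree $k$} on a dg Lie algebra $\fa$ is a graded symmetric cochain map $\pr--:\fa\ox\fa\to\sh^{-k}\CC$ such that $\pr{[x,y]}{z}=\pr{x}{[y,z]}$. We call a pairing nondegenerate if its radical is zero. We use the definition of \cite[\S6]{AY} in the cohomological form given there.

\begin{defn}
A \emph{homotopy Manin triple} $(\fa,\fa_+,\fa_-)$ consists of maps of dg Lie algebras $\fa_+\to\fa\leftarrow\fa_-$ and a pairing on $\fa$, such that
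\begin{enumerate}[(i)]
\item $H(\fa_+)\oplus H(\fa_-)\to H(\fa)$ is bijective;
\item the induced pairing on $H(\fa)$ is nondegenerate;
\item the images of $H(\fa_+)$ and $H(\fa_-)$ are isotropic.
\end{enumerate}
It is \emph{strict} if (i)--(iii) also hold before passing to cohomology.

A \emph{quasi-isomorphism} of triples consists of quasi-isomorphisms of dg Lie algebras $\fa\to\fa'$ and $\fa_\pm\to\fa'_\pm$ which commute with the structure maps and preserve the pairing. Two triples are \emph{equivalent} if a finite zigzag of quasi-isomorphisms joins them.
\end{defn}

\subsection{Weights and completions}\label{sec: weights}
Order $\ZZ^n$ componentwise and put $\one=(1,\dots,1)$. A \emph{weighted} complex is a direct sum of complexes $V=\bigoplus_{\alpha\in\ZZ^n}V_\alpha$. Its \emph{completion} $\wh V$ consists, in each degree, of the formal sums $\sum_\alpha v_\alpha$ whose support is bounded below. Completion commutes with taking cohomology.

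In a weighted triple we require that the structure maps preserve weights, that brackets add them, and that the pairing vanish unless the weights of its arguments sum to $-\one$. Brackets and pairing then extend to the completions. So completion carries weighted homotopy (or strict) Manin triples, and weight-preserving quasi-isomorphisms, to homotopy (or strict) Manin triples and quasi-isomorphisms.

We write $V^\vee$ for the weighted complex spanned by the homogeneous linear maps $V\to\sh^{1-n}\CC$, where the target has weight $-\one$. Thus $(V^\vee)_\alpha$ is dual to $V_{-\one-\alpha}$. Evaluation is also written $\pr--$.

\section{Local strict Manin triple}\label{sec: local}

\subsection{The dg algebra $A$}
Let $\Omega$ be the algebra of polynomial differential forms on the cube $[0,1]^{n-1}$, with coordinates $s_1,\dots,s_{n-1}$. Define a weighted dg commutative algebra
\[
A\subset\CC[z_1^{\pm1},\dots,z_n^{\pm1}]\ox\Omega
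\]
by the following boundary conditions, for $j=1,\dots,n-1$:
\begin{equation}\label{bc}
\begin{aligned}
&\text{the pull-back to the face $s_j=0$ has no pole in $z_j$;}\\
&\text{the pull-back to the face $s_j=1$ has no pole in $z_n$.}
\end{aligned}
\end{equation}
The monomial $z^\alpha$ has weight $\alpha$. The completion $\wh A$ is cut out by the same conditions in $\Omega[[z_1,\dots,z_n]][(z_1\cdots z_n)^{-1}]$. Set
\[
\Res\sum_\alpha z^\alpha\phi_\alpha=\int_{[0,1]^{n-1}}\phi_{-\one},\qquad
\pr{x\ox a}{y\ox b}=\sh^{1-n}\kappa(x,y)\Res(ab).
\]
The form $\phi_{-\one}$ pulls back to zero on every face, so $\Res\circ\,\dd=0$ by Stokes' theorem. Hence we have a pairing of degree $n-1$ on $\g\ox A$ and on $\g\ox\wh A$.

\subsection{Manin triple}
Let
\[
\fp=\g\ox\bigoplus_{\alpha_1\geq0}A_\alpha,\qquad \fm=\g\ox\bigoplus_{\alpha_1<0}A_\alpha .
\]

\begin{thm}\label{thm: local}
The data $(\g\ox A,\fp,\fm)$ form a weighted strict Manin triple. Its completion
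\[
\cT=(\g\ox\wh A,\ \wh\fp,\ \wh\fm)
\]
is a strict Manin triple in which $\wh A$ is a model of $R\Gamma(\Discp_n,\cO)$ and the inclusion $\g\ox O\to\wh\fp$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
Clearly $\fp$ and $\fm$ are complementary dg Lie subalgebras. They are isotropic because $-1$ is neither a sum of two nonnegative integers nor a sum of two negative ones. The remaining assertions follow from Lemmas~\ref{lem: contraction} and~\ref{lem: Th} below.
\end{proof}

\begin{lem}\label{lem: contraction}
The form $\Res(ab)$ is nondegenerate on $A$ and on the subcomplex
\[
\CC[z_1,\dots,z_n]\ \oplus\ z^{-\one}\CC[z_1^{-1},\dots,z_n^{-1}]\,\dd s_1\cdots\dd s_{n-1}.
\]
There is a projector $\pi$ onto this subcomplex and a homotopy $h$ with $\dd h+h\dd=1-\pi$. Both preserve weights, and both have adjoints on $A$ with respect to this form.
\end{lem}
\begin{proof}
For $B\subset\{0,1\}$ let $E_B\subset\CC[s,\dd s]$ consist of the forms whose pull-back to $B$ is zero. Then
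\[
A_\alpha=z^\alpha\,E_{B_1}\ox\dots\ox E_{B_{n-1}},
\]
where $0\in B_j$ if and only if $\alpha_j<0$, and $1\in B_j$ if and only if $\alpha_n<0$. Replacing $\alpha$ by $-\one-\alpha$ replaces each $B_j$ by its complement. Integration pairs $E_B$ nondegenerately with $E_{B^c}$: pair a function $f$ with $\bar f\dd s$, and a form $a\,\dd s$ with $s(1-s)\bar a$. This gives nondegeneracy on $A$. On the subcomplex, the monomials form dual bases.

Define $h_B$ to be zero on functions, and let $h_B(a\,\dd s)$ be
\begin{itemize}
\item the primitive of $a$ vanishing on $B$, if $|B|=1$;
\item the primitive of $a$ with mean zero, if $B=\emptyset$;
\item $\int_0^sa-s\int_0^1a$, if $B=\{0,1\}$.
\end{itemize}
Then $\dd h_B+h_B\dd=1-\pi_B$. Here $\pi_B=0$ if $|B|=1$, while $\pi_\emptyset$ and $\pi_{\{0,1\}}$ send $f+a\,\dd s$ to $\int_0^1f$ and $(\int_0^1a)\dd s$ respectively. The operators $\pi_B$ and $\pi_{B^c}$ are adjoint. Integration by parts shows that $h_B$ and $h_{B^c}$ are adjoint up to sign. On $A_\alpha$ take
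\[
\pi=\bigotimes_j\pi_{B_j},\qquad h=\sum_j\pi_{B_1}\ox\dots\ox\pi_{B_{j-1}}\ox h_{B_j}\ox1\ox\dots\ox1 .
\]
Unless $\alpha\geq0$ or $\alpha\leq-\one$, some $B_j$ has exactly one element. So $\pi$ has the stated image.
\end{proof}

In particular $H(\wh A)$ is $O$ in degree $0$ and $z^{-\one}\CC[z_1^{-1},\dots,z_n^{-1}]$ in degree $n-1$, and vanishes otherwise.

\subsection{Comparison with the Thom--Whitney model}
Let $(U_i)_{i\in I}$ be a finite affine open cover of a separated scheme, and $\cL$ a quasi-coherent sheaf of Lie or commutative algebras. An element of the Thom--Whitney dg algebra $\Th((U_i),\cL)$ assigns to each nonempty $J\subset I$ a polynomial form on the simplex with vertex set $J$, valued in $\cL(\bigcap_{i\in J}U_i)$, compatibly with restriction to faces. Integration over simplices is a natural quasi-isomorphism to the \v Cech complex; see \cite{HS} and \cite[\S5]{AY}.

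Let $T$ be this algebra for the sheaf $\cO$ and the cover of $\Discp_n$ by the sets $z_i\neq0$. It consists of the polynomial forms on the simplex $t_1+\dots+t_n=1$, valued in $O[(z_1\cdots z_n)^{-1}]$, whose pull-back to $t_i=0$ has no pole in $z_i$ for each $i$.

\begin{lem}\label{lem: Th}
Pull-back along the map
\[
t_j=s_j\prod_{i<j}(1-s_i)\quad(j<n),\qquad t_n=\prod_{i<n}(1-s_i)
\]
is a quasi-isomorphism $T\to\wh A$ of dg $O$-algebras.
\end{lem}
\begin{proof}
The face $s_j=0$ maps into $t_j=0$, and the face $s_j=1$ maps into $t_n=0$. So \eqref{bc} holds. By the usual \v Cech computation, $H(T)$ consists of $O$ and of the span of the classes $z^\alpha\dd t_1\cdots\dd t_{n-1}$ with $\alpha\leq-\one$. Our map is a diffeomorphism between the interiors of the cube and the simplex. Hence $\pi$ sends the pull-back of such a class to a nonzero multiple of $z^\alpha\dd s_1\cdots\dd s_{n-1}$.
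\end{proof}

\section{Global homotopy Manin triples}\label{sec: global}
From now on \eqref{pair} means the inclusion
\[
\fa_+=(\g\ox O)^{\oplus N}\subset\fa=(\g\ox\wh A)^{\oplus N},
\]
and the \emph{residue pairing} on $\fa$ is the sum of the pairings on the summands.

\subsection{Marked points and the global dg Lie algebra}
Let $X$ be a separated scheme of finite type over $\CC$. Let $S$ be a set of $N\geq1$ closed points at which $X$ is smooth of dimension $n$. At each $x\in S$ choose local parameters $z_1,\dots,z_n$, so that $\wh\cO_x=O$. Let $\cL$ be a coherent sheaf of Lie algebras over $\cO_X$, with isomorphisms $\wh\cL_x\cong\g\ox O$ of Lie algebras over $O$ for $x\in S$.

Choose an affine neighbourhood $V_x$ of $x$ which contains no other point of $S$, on which the $z_i$ are regular and have $x$ as their only common zero. Extend the family of sets $V_{x,i}=V_x\cap\{z_i\neq0\}$ to a finite affine open cover $\mathfrak U$ of $X\setminus S$, and put
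\[
\gglob=\Th(\mathfrak U,\cL).
\]
For each $x$, restrict a form to the simplex with vertices $V_{x,1},\dots,V_{x,n}$, take Laurent expansions at $x$, and apply Lemma~\ref{lem: Th}. This defines a map of dg Lie algebras $\gglob\to\fa$.

\subsection{Manin triple}
\begin{thm}\label{thm: global}
The data $(\fa,\fa_+,\gglob)$, with the residue pairing, form a homotopy Manin triple if and only if $H^k(X,\cL)=0$ for all $k$.
\end{thm}
\begin{proof}
Condition (i) says that $\gglob\to\fa/\fa_+$ is a quasi-isomorphism. By excision and flat base change for local cohomology \cite{Ha}, $H^{k+1}_S(X,\cL)$ is the direct sum over $x\in S$ of the groups $H^{k+1}_{\{x\}}(\Spec O,\g\ox O)$. These vanish for $k\neq n-1$. For $k=n-1$ the connecting map identifies them with $H^{n-1}(\Discp_n,\g\ox\cO)$. Therefore $H^k(\fa/\fa_+)\cong H^{k+1}_S(X,\cL)$ for all $k$.

On cohomology, $\gglob\to\fa$ is pull-back to the punctured discs. By naturality, $H^k(\gglob)\to H^k(\fa/\fa_+)$ is thus the middle arrow of the exact sequence
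\[
H^k(X,\cL)\to H^k(X\setminus S,\cL)\to H^{k+1}_S(X,\cL)\to H^{k+1}(X,\cL),
\]
which is part of the long exact sequence of local cohomology. That arrow is bijective for all $k$ exactly when $H^\bullet(X,\cL)=0$.

Condition (ii) holds by Theorem~\ref{thm: local}. When (i) holds, $H(\fa_+)$ lies in degree $0$ and $H(\gglob)$ in degree $n-1$. Since the pairing has degree $n-1>0$, condition (iii) follows.
\end{proof}

\subsection{Examples}\label{sec: examples}
The following sheaves are acyclic.
\begin{enumerate}[(a)]
\item On $X=(\PP^1)^n$, the sheaf of $\g$-valued functions vanishing on $X\setminus\CC^n$. Here $S$ may be any finite subset of $\CC^n$.
\item On $X=\PP^n$, the sheaf $\g\ox\cO(-D)$, for an effective divisor $D$ disjoint from $S$ with $1\leq\deg D\leq n$.
\item On a product $C\times Y$, the pull-back of an acyclic sheaf of Lie algebras on a curve $C$, such as that of an elliptic $r$-matrix.
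\item On a projective K3 surface, the traceless endomorphisms of a simple rigid vector bundle of rank $r\geq2$. Here $\g=\mathfrak{sl}_r$.
\end{enumerate}

\begin{rem}\label{rem: rect}
The rectilinear setting of \cite{AY} uses uncompleted tensor products. Let $A_{\rm rect}$ be the intersection of $\wh A$ with $\CC((z_1))\ox\dots\ox\CC((z_n))\ox\Omega$. The operators $h$ and $\pi$ depend only on the signs of the $\alpha_i$, so they preserve $A_{\rm rect}$. Its cohomology therefore differs from that of $\wh A$ only in that $O$ becomes $\CC[[z_1]]\ox\dots\ox\CC[[z_n]]$.

In example (a), take the translated Cartesian coordinates as local parameters, and take all members of $\mathfrak U$ to be products of affine curves. Then $\gglob$ maps into $(\g\ox A_{\rm rect})^{\oplus N}$. So the rectilinear form of the theorem also holds for every $n$ and every configuration.
\end{rem}

\section{Uniqueness}\label{sec: unique}
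\begin{thm}\label{thm: unique}
Every homotopy Manin triple $(\fa,\fa_+,\fa_-)$ which extends the inclusion $\fa_+\subset\fa$ and has the residue pairing is equivalent to the strict triple $\cT^{\oplus N}$. If $\g$ is simple, the same holds with no assumption on the pairing.
\end{thm}
\begin{proof}
Since $H(\fa_+)=H^0(\fa)$, condition (i) says that $H(\fa_-)$ maps isomorphically onto $H^{n-1}(\fa)$. The same is true of $\wh\fm^{\oplus N}$. By Proposition~\ref{prop: complement} below, the triple is equivalent to $(\fa,\fa_+,\wh\fm^{\oplus N})$, which maps quasi-isomorphically to $\cT^{\oplus N}$. The last assertion reduces to the first by Lemma~\ref{lem: pairing}.
\end{proof}

\subsection{The complement}
\begin{prop}\label{prop: complement}
Let $k\geq1$, and let $\fc$ be a dg Lie algebra with $H^{>k}(\fc)=0$. Let $\fb\to\fc\leftarrow\fb'$ be maps of dg Lie algebras. Suppose that $H(\fb)$ and $H(\fb')$ lie in degree $k$ and map isomorphically onto $H^k(\fc)$. Then there are quasi-isomorphisms of dg Lie algebras over $\fc$,
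\[
\fb\longleftarrow\fb_1\longrightarrow\fb_2\longleftarrow\fb'.
\]
\end{prop}
\begin{proof}
Let $\fb_2$ consist of the pairs $(y,\gamma)\in\fb'\times(\fc\ox\CC[s,\dd s])$ such that $\gamma|_{s=1}$ is the image of $y$. Map it to $\fc$ by $\gamma|_{s=0}$. This map is surjective, and constant paths give a quasi-isomorphism $\fb'\to\fb_2$ over $\fc$.

Put $\ff=\fb\times_\fc\fb_2$. The long exact sequence of $0\to\ff\to\fb\oplus\fb_2\to\fc\to0$ shows that $H^{>k}(\ff)=0$, and that the structure map $\ff\to\fc$ is surjective on $H^k$. Let $Z\subset\ff^k$ be the space of cocycles whose image in $\fc$ is exact. Choose a complement $C$ to $Z$ in $\ff^k$, and set
\[
\fb_1=C\oplus\ff^{>k}.
\]
This is a dg Lie subalgebra of $\ff$, because $2k>k$. As $\dd C=\dd\ff^k$, it has no cohomology above degree $k$. Its cocycles of degree $k$ form a complement to $Z$ in the cocycles of $\ff^k$, so $H^k(\fb_1)\to H^k(\fc)$ is bijective. Hence both projections, to $\fb$ and to $\fb_2$, are quasi-isomorphisms.
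\end{proof}

The inequality $2k>k$ is what fails in dimension one.

\begin{cor}\label{cor: AY}
The global triple of \cite[\S8]{AY} is equivalent to the direct sum of $N$ copies of the local triple of \cite[\S7]{AY}. In particular its equivalence class is independent of the marked points.
\end{cor}
\begin{proof}
The two triples have the same ambient algebra, pairing and positive part. The ambient cohomology lies in degrees $0$ and $1$, and the positive part accounts for degree $0$. Apply Proposition~\ref{prop: complement} with $k=1$.
\end{proof}

\subsection{The pairing}
\begin{lem}\label{lem: pairing}
Let $\g$ be simple. Any pairing on $\fa$ which is nondegenerate on $H(\fa)$, and for which $H(\fa_+)$ is isotropic, is carried to the residue pairing by an automorphism of $\fa$ preserving $\fa_+$.
\end{lem}
\begin{proof}
The pairing must match $H^0$ with $H^{n-1}$, so it has degree $n-1$. Invariance under $\g\ox1$ gives it the form $\kappa(x,y)\beta(a,b)$, for a bilinear form $\beta$ on $\wh A^{\oplus N}$. Full invariance then gives $\beta(ab,c)=\beta(a,bc)$, so $\beta(a,b)=\lambda(ab)$ with $\lambda=\beta(1,-)$.

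On each summand, $\lambda$ is a functional on $\wh A^{n-1}/\dd\wh A^{n-2}=H^{n-1}(\wh A)$. So $\lambda(a)=\Res(ua)$ for some $u\in O$. We have $u(0)\neq0$, since otherwise $\g\ox z^{-\one}\dd s_1\cdots\dd s_{n-1}$ would lie in the radical on cohomology.

Thus $v=\int_0^{z_1}u\,\dd z_1$ is $z_1$ times a unit. The substitution $\sigma:z_1\mapsto v$ and its inverse preserve \eqref{bc}, so $\sigma$ is an automorphism of $\wh A$ preserving $O$. The coefficient of $z_1^{-1}$ in $v^j\,\partial v/\partial z_1$ is $1$ for $j=-1$ and $0$ otherwise. Hence $\Res(u\,\sigma(a))=\Res(a)$.
\end{proof}

\section{The Drinfeld double}\label{sec: double}

\subsection{Statement}
We come to the main result.

\begin{thm}\label{thm: double}
There is a weighted strict Manin triple $(\fh\oplus\fh^\vee,\fh,\fh^\vee)$, with the evaluation pairing, which is joined to $(\g\ox A,\fp,\fm)$ by weight-preserving quasi-isomorphisms and satisfies
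\[
\dim\fh_\alpha<\infty\ \text{ for all }\alpha,\qquad \fh_\alpha=0\ \text{ unless }\alpha\geq0,\qquad \fh_0=\g .
\]
\end{thm}
\begin{proof}
The rest of this section constructs quasi-isomorphisms of weighted triples
\[
\fp\oplus\fm\ \longleftarrow\ \fp\oplus\fl\ \longrightarrow\ \fk\oplus\fl\ \longleftarrow\ \fh\oplus\fl\ \longrightarrow\ \fh\oplus\fh^\vee .
\]
Here $\fl$ is a resolution of $\fm$ which is free as a graded Lie algebra, and $\fk$ is a subcomplex of $\fl^\vee$. The middle triple is given by Proposition~\ref{prop: big}, the two arrows on the left by Proposition~\ref{prop: left}, and the two on the right by Proposition~\ref{prop: right}.
\end{proof}

Transposing the bracket of $\fh^\vee$ gives a cobracket of degree $n-1$,
\[
\fh_\alpha\longrightarrow\bigoplus_{\beta+\gamma=\alpha-\one}\fh_\beta\ox\fh_\gamma ,
\]
where the sum is finite. As usual, the Jacobi identity in $\fh\oplus\fh^\vee$ yields the co-Jacobi and cocycle identities. So $\fh$ is a shifted dg Lie bialgebra with double $\fh\oplus\fh^\vee$, and $H(\fh)\cong H(\fp)=\g\ox\CC[z_1,\dots,z_n]$. The weights of $\fh^\vee$ are $\leq-\one$, so $\fh^\vee$ is its own completion. Completing the zigzag and using Theorem~\ref{thm: unique}, we obtain the following.

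\begin{cor}\label{cor: main}
Every homotopy Manin triple in Theorem~\ref{thm: global} or Theorem~\ref{thm: unique} is equivalent to the direct sum of $N$ copies of the strict triple $(\wh\fh\oplus\fh^\vee,\wh\fh,\fh^\vee)$. In that triple the pairing identifies $\wh\fh$, in each degree, with the full linear dual of the corresponding degree of $\fh^\vee$.\qed
\end{cor}

\subsection{Conventions for signs}
We use the ``even rules'' device of \cite{DM}. Extend scalars to a free graded commutative algebra of auxiliary parameters, with zero differential. A multilinear formula may then be stated and checked on elements of prescribed total degrees, and extracting the parameters restores the Koszul signs. In the formulas below $f,g,x,y$ have degree $0$, while $\xi,v\in\fm$ have degree $1$.

Identities between power series in $\xi$ are read order by order. By polarization they are identities between multilinear maps. A prime denotes the derivative with respect to $\xi$. The components of $a\in\g\ox A$ in $\fp$ and $\fm$ are written $a_+$ and $a_-$.

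\subsection{The resolution $\fl$ and admissible functionals}
Let $W=\sh^{-1}\Sym^{\geq1}(\sh\fm)$ be the shifted reduced Chevalley--Eilenberg chain complex of $\fm$. It is spanned by the Taylor coefficients of the degree one series
\[
e=e(\xi)=\sh^{-1}\bigl(\exp(\sh\xi)-1\bigr).
\]
Let $\fl$ be the free graded Lie algebra on $W$. Give it the differential $\dd$, and the map $\varepsilon:\fl\to\fm$ of dg Lie algebras, determined by
\begin{equation}\label{cobar}
\dd e=e'\bigl(\dd\xi+\tfrac12[\xi,\xi]\bigr)-\tfrac12[e,e],\qquad \varepsilon(e)=\xi .
\end{equation}
The first term of $\dd e$ is the differential of $W=\fl/[\fl,\fl]$. This is the bar--cobar resolution, and $\varepsilon$ is a surjective quasi-isomorphism; see \cite[Appendix B]{Qu} and, for arbitrary gradings, \cite[\S3]{Hi}.

A \emph{word} $w(x_1,\dots,x_r)\in\fl$ is a multilinear expression obtained by multiplying \emph{letters} $x_i\in\fm$ into elements of $W$ and then taking Lie brackets. Its \emph{length} is the number of elements of $W$ used. Every letter has first weight at most $-1$, so in each weight of $\fl$ the number of letters is bounded.

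The pairing embeds $\fp$ in $\fm^\vee$. Call a multilinear form on $\fm$ \emph{admissible} if fixing all its arguments but one always leaves an element of $\fp$. Let $\fk\subset\fl^\vee$ consist of those $f$ for which $\pr f{w(x_1,\dots,x_r)}$ is admissible for every word $w$. Define $\cP\subset W^\vee$ in the same way. We let $\fl$ act on $\fl^\vee$ on the right, by
\[
\pr{fx}y=\pr f{[x,y]} .
\]

\begin{lem}\label{lem: admissible}
The space $\fk$ is an $\fl$-stable subcomplex of $\fl^\vee$. It separates the points of $\fl$ and contains $\varepsilon^\vee(\fp)$. The maps $\fp\to\fk\to\fl^\vee$ and $\cP\to W^\vee$ are quasi-isomorphisms.
\end{lem}
\begin{proof}
Stability under $\fl$ is clear. The operators $\dd$ and $\ad x$ on $\fm$, for $x\in\fm$, have adjoints on $\fp$. This shows that $\varepsilon^\vee(\fp)\subset\fk$. It also shows that $\fk$ is a subcomplex, since each term in the differential of a word either differentiates a letter, brackets two letters, or regroups the letters.

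The part of $\fl$ with $r$ letters is $(M_r\ox\fm^{\ox r})_{S_r}$ for a finite-dimensional graded $S_r$-module $M_r$. The corresponding part of $\fk$ is $(M_r^*\ox K_r)^{S_r}$, where $K_r\subset(\fm^{\ox r})^\vee$ is the complex of admissible forms. Products of $r$ elements of $\fp$ lie in $K_r$ and separate the points of $\fm^{\ox r}$. Hence $\fk$ separates the points of $\fl$.

Filter by the number of letters minus the length. This filtration is finite in each weight, and the associated graded differential only differentiates letters. To see that $\fk\to\fl^\vee$ is a quasi-isomorphism, it therefore suffices to show that $(\fm^{\ox r})^\vee/K_r$ is acyclic. The operator $\sum_i\pi^{\ox i}\ox h\ox1^{\ox(r-i-1)}$ is a homotopy from the identity to $\pi^{\ox r}$. By Lemma~\ref{lem: contraction} its transpose preserves $K_r$, and $f\circ\pi^{\ox r}\in K_r$ for every $f\in(\fm^{\ox r})^\vee$. So the quotient is contractible. The same argument applies to $\cP$.

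Finally, $\fp\to\fm^\vee$ is a quasi-isomorphism by Lemma~\ref{lem: contraction}, and so is $\varepsilon^\vee:\fm^\vee\to\fl^\vee$. Hence so is $\fp\to\fk$.
\end{proof}

\subsection{The bracket on $\fk$}
For $f\in\fk$, admissibility lets us define power series $\nabla f$ and $X_f$ in $\xi$, with values in $\fp$ and $\fm$, by
\[
\pr{\nabla f}v=\pr f{e'(v)},\qquad X_f=[\nabla f,\xi]_- .
\]
For $f,g\in\fk$ define $[f,g]\in\fl^\vee$ by the two rules
\begin{align}
\pr{[f,g]}e&=\pr{[\nabla f,\nabla g]}\xi=\pr f{e'(X_g)},\label{gen}\\
\pr{[f,g]}{[x,y]}&=\pr{[fx,g]+[f,gx]}y-\pr{[fy,g]+[f,gy]}x.\label{cocycle}
\end{align}
Rule \eqref{cocycle} says that $x\mapsto\pr{[-,-]}x$ is a $1$-cocycle on the graded Lie algebra $\fl$, valued in skew bilinear forms on $\fk$. Since $\fl$ is free, there is exactly one such cocycle with the values \eqref{gen} on generators.

\begin{prop}\label{prop: big}
We have $[\fk,\fk]\subset\fk$, and the brackets of $\fk$ and $\fl$ extend to make $(\fk\oplus\fl,\fk,\fl)$ a weighted strict Manin triple for the evaluation pairing.
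\end{prop}
\begin{proof}
\emph{Step 1: the bracket.} By \eqref{gen}, \eqref{cocycle} and induction on length, the form $\pr{[f,g]}{w(x_1,\dots,x_r)}$ is a finite sum of terms $\pm\pr{[F,G]}{x_i}$. In such a term,
\[
F=\pr f{w_1(x_I,-)}\in\fp,\qquad G=\pr g{w_2(x_J,-)}\in\fp
\]
for words $w_1,w_2$ and a partition $I\sqcup J\sqcup\{i\}$ of $\{1,\dots,r\}$. The words and partitions which occur depend only on $w$. As a function of $x_i$, the term is represented by $\pm[F,G]\in\fp$. The term also equals
\[
\pm\pr f{w_1(x_I,[G,x_i]_-)},
\]
so it is represented by an element of $\fp$ as a function of any $x_j$ with $j\in I$. The case $j\in J$ is symmetric. Thus $[f,g]\in\fk$.

The last display also shows that for $g\in\fk$ and $x\in\fl$ there is an element $g\triangleright x\in\fl$, necessarily unique, such that $\pr{[f,g]}x=\pr f{g\triangleright x}$ for all $f\in\fk$. Put
\[
[f,x]=fx+f\triangleright x .
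\]
We now have a skew bracket on $\fk\oplus\fl$, for which the evaluation pairing is invariant and nondegenerate.

\emph{Step 2: the Jacobi identity.} We must show that the totally skew form
\[
\mathcal J(a,b,c,c')=\pr{[a,b]}{[c,c']}+\pr{[b,c]}{[a,c']}+\pr{[c,a]}{[b,c']}
\]
vanishes. It vanishes when all arguments lie in $\fk$, by isotropy, and when at least three lie in $\fl$, by the Jacobi identity there. Expanding $\mathcal J(f,g,x,y)=0$ gives precisely \eqref{cocycle}. We note for later use that, by the same expansion, \eqref{cocycle} holds in any strict Manin triple, with $fx=[f,x]_+$.

Differentiating \eqref{gen} gives
\begin{equation}\label{derivative}
\pr{[f,g]}{e'(v)}=\pr{[\nabla f,\nabla g]}v+\pr f{e''(v,X_g)}-\pr g{e''(v,X_f)} .
\end{equation}
Now $\mathcal J(f_1,f_2,f_3,e)$ is the cyclic sum of $\pr{[f_1,f_2]}{e'(X_{f_3})}$. Apply \eqref{derivative}. The first terms are $\pr{[[\nabla f_1,\nabla f_2],\nabla f_3]}\xi$ and its cyclic permutations, which sum to zero by the Jacobi identity in $\fp$. The others cancel in pairs, because $e''$ is symmetric.

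So $\mathcal J$ vanishes whenever one argument lies in $W$. That is, $\ad c$ is a derivation of $\fk\oplus\fl$ for $c\in W$. Elements with this property are closed under brackets, so they include all of $\fl$. Hence $\mathcal J=0$.

\emph{Step 3: the differential.} Let $\tau$ be a parameter of degree $-1$, and put $D=\tau\dd$ on each of our complexes. It is skew for the pairings and is a derivation of $\fl$. By invariance and nondegeneracy, it is a derivation of $\fk\oplus\fl$ provided that
\begin{equation}\label{closed}
\pr{[Df,g]}x+\pr{[f,Dg]}x+\pr{[f,g]}{Dx}=0 .
\end{equation}
Since $D(fx)=(Df)x+f(Dx)$, the left side is again a $1$-cocycle in $x$. So we may take $x=e$.

Put $u=\tau e$, $\eta=\tau\xi$ and $q=D\xi+\frac12[\eta,\xi]$. Equation \eqref{cobar} and its derivative read
\[
De=e'(q)-\tfrac12[u,e],\qquad D\bigl(e'(v)\bigr)=e''(q,v)+e'\bigl(Dv+[\eta,v]\bigr)-[u,e'(v)] .
\]
Write $F=\nabla f$, $G=\nabla g$ and $F\eta=[F,\eta]_+$. By \eqref{gen} we have $\pr{[Df,g]}e=-\pr f{D(e'(X_g))}$. This and skew-symmetry give
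\begin{align*}
\pr{[Df,g]}e&=\pr{[DF-F\eta,G]}\xi-\pr f{e''(q,X_g)}+\pr{[fu,g]}e,\\
\pr{[f,Dg]}e&=\pr{[F,DG-G\eta]}\xi+\pr g{e''(q,X_f)}+\pr{[f,gu]}e .
\end{align*}
As $e$ is odd, the cocycle rule gives $\frac12\pr{[f,g]}{[u,e]}=\pr{[fu,g]+[f,gu]}e$. With \eqref{derivative} we get
\[
\pr{[f,g]}{De}=\pr{[F,G]}q+\pr f{e''(q,X_g)}-\pr g{e''(q,X_f)}-\pr{[fu,g]+[f,gu]}e .
\]
The sum of the three expressions is
\begin{multline*}
\Bigl(\pr{[DF,G]+[F,DG]}\xi+\pr{[F,G]}{D\xi}\Bigr)\\
+\Bigl(\tfrac12\pr{[F,G]}{[\eta,\xi]}-\pr{[F\eta,G]+[F,G\eta]}\xi\Bigr).
\end{multline*}
The first group vanishes because $D$ is a skew derivation of $\g\ox A$. The second vanishes by \eqref{cocycle} for the triple $(\g\ox A,\fp,\fm)$. This proves \eqref{closed}.

The pairing is nondegenerate on cohomology by Lemma~\ref{lem: admissible}.
\end{proof}

\begin{prop}\label{prop: left}
Identify $\fp$ with $\varepsilon^\vee(\fp)$. Then $\fp\oplus\fl$ is a dg Lie subalgebra of $\fk\oplus\fl$. Its inclusion and the map $1\oplus\varepsilon:\fp\oplus\fl\to\fp\oplus\fm$ are quasi-isomorphisms of triples.
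\end{prop}
\begin{proof}
For $p\in\fp$ we have $\nabla(\varepsilon^\vee p)=p$ and $(\varepsilon^\vee p)x=\varepsilon^\vee([p,\varepsilon x]_+)$. Therefore $\pr{[\varepsilon^\vee p_1,\varepsilon^\vee p_2]}x$ and $\pr{[p_1,p_2]}{\varepsilon x}$ define $1$-cocycles on $\fl$, valued in the same module of bilinear forms on $\fp$. They agree on generators by \eqref{gen}, so they are equal. Hence $\varepsilon^\vee:\fp\to\fk$ is a Lie map and $\fp\oplus\fl$ is a subalgebra.

The surjection $1\oplus\varepsilon$ thus preserves the pairing and the form $\pr{[a,b]}c$. The pairing on its target is nondegenerate, so it preserves brackets. Both maps are quasi-isomorphisms by Lemma~\ref{lem: admissible} and because $\varepsilon$ is one.
\end{proof}

\subsection{A Poisson algebra of finite type}
Extension by zero on $[\fl,\fl]$ identifies $\cP$ with the $\fl$-invariants of $\fk$. By \eqref{cocycle} these form a dg Lie subalgebra. By \eqref{gen},
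\begin{equation}\label{restrict}
[f,g]|_W=[f|_W,g|_W]\qquad(f,g\in\fk).
\end{equation}
An element $f\in\cP$ is determined by the power series $\pr fe$. Multiplying power series, after identifying $\sh^{1-n}\CC$ with $\CC$, gives a product
\[
\cP_\alpha\ox\cP_\beta\to\cP_{\alpha+\beta+\one}.
\]
Up to a shift and normalization, it is the transpose of the quadratic term in \eqref{cobar}.

Words of weight $-\one$ have one letter, so $\cP_0=\fp_0=\g\ox\Omega$. For a constant $c\in\g\subset\cP_0$ we have $X_c=[c,\xi]$. Hence the bracket with $\g$ is the natural action of $\g$ on multilinear forms on $\fm$, which is locally finite.

\begin{lem}\label{lem: Q}
There is a weighted subcomplex $\cQ\subset\cP$, closed under bracket and product, whose inclusion is a quasi-isomorphism, such that each $\cQ_\alpha$ is finite-dimensional, $\cQ_\alpha=0$ unless $\alpha\geq0$, and $\cQ_0=\g$.
\end{lem}
\begin{proof}
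Given a complex of locally finite $\g$-modules, call a subcomplex a \emph{core} if it is finite-dimensional and $\g$-stable and its inclusion is a quasi-isomorphism. Call the complex \emph{good} if every finite subset lies in a core.

Suppose $0\to K\to M\to L\to0$ is exact, with $M$ locally finite and $K,L$ good. Then $M$ is good. Indeed, given a finite subset of $M$, choose a core $L'\subset L$ containing its image. The subset, together with lifts of a basis of $L'$, generates a finite-dimensional $\g$-stable subcomplex $M'$ with image $L'$. Choose a core $K'\subset K$ containing $M'\cap K$. Then $M'+K'$ is a core by the five lemma.

Filter $\cP_\alpha$ by the number of letters. There are finitely many graded pieces, each of the form $((\g^*)^{\ox r}\ox Y)^{S_r}$ for a complex $Y$ of $S_r$-modules on which $\g$ acts trivially. By the proof of Lemma~\ref{lem: admissible}, $(\g^*)^{\ox r}\ox H(Y)$ is, up to shift, dual to the part of $H(\fm)^{\ox r}$ of weight $-\one-\alpha$. So $H(Y)$ is finite-dimensional, and is zero unless $\alpha\geq0$. By semisimplicity of $S_r$-modules, $Y$ is the direct sum of $H(Y)$ and of finite-dimensional acyclic complexes of $S_r$-modules. Hence each graded piece is good. So $\cP_\alpha$ is good, and it is acyclic unless $\alpha\geq0$.

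Set $\cQ_0=\g$, which is a core of $\cP_0$. For $\alpha\geq0$, $\alpha\neq0$, proceed by induction on $\sum_i\alpha_i$. Let $\cQ_\alpha$ be a core of $\cP_\alpha$ containing the finitely many finite-dimensional spaces
\[
[\cQ_\beta,\cQ_\gamma]\quad(\beta+\gamma=\alpha,\ \beta,\gamma\neq0),\qquad \cQ_\beta\cQ_\gamma\quad(\beta+\gamma+\one=\alpha),
\]
where $\beta,\gamma\geq0$. Closure under brackets with $\cQ_0$ holds because cores are $\g$-stable.
\end{proof}

\subsection{The Lie bialgebra $\fh$}
The part of $\fl^\vee$ of length $k$ is $(\Lie(k)^*\ox(W^{\ox k})^\vee)^{S_k}$, where $\Lie(k)$ is the space of multilinear Lie polynomials in $k$ variables. Multiplying values embeds $\cQ^{\ox k}$ in $(W^{\ox k})^\vee$, with a shift of degree and with weights raised by $(k-1)\one$. Define
\[
\fh=\bigoplus_{k\geq1}\bigl(\Lie(k)^*\ox\cQ^{\ox k}\bigr)^{S_k}\ \subset\ \fk .
\]
This is a subcomplex, namely the Harrison complex of $\cQ$, because $\cQ$ is closed under the differential and the product. Its weight spaces are finite-dimensional and vanish unless $\alpha\geq0$, and $\fh_0=\g$.

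\begin{prop}\label{prop: right}
The space $\fh\oplus\fl$ is a dg Lie subalgebra of $\fk\oplus\fl$, and its quotient by the radical of its pairing is $\fh\oplus\fh^\vee$. The inclusion and the quotient map are quasi-isomorphisms of triples.
\end{prop}
\begin{proof}
We claim that
\begin{equation}\label{char}
\fh=\{f\in\fk:\ (fa)|_W\in\cQ\ \text{ for all }a\in U(\fl)\}.
\end{equation}
Any multilinear Lie polynomial in $c_1,\dots,c_k$ is a combination of nested brackets with a prescribed $c_i$ innermost. So the condition in \eqref{char} says that, for each $\lambda\in\Lie(k)$, the form $\pr f{\lambda(c_1,\dots,c_k)}$ on $W$ belongs to $\cQ$ as a function of each argument separately. This holds for $f\in\fh$.

Conversely, suppose it holds for $f$ of weight $\alpha$. On homogeneous arguments, the form then vanishes unless every $c_i$ has weight $\leq-\one$. So the functionals obtained by fixing all arguments but one lie in the finite-dimensional space $\bigoplus_{0\leq\beta\leq\alpha}\cQ_\beta$. The form therefore belongs to the $k$th tensor power of that space. This proves \eqref{char}.

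In particular $\fh$ is $\fl$-stable. Rule \eqref{cocycle} can be rewritten as
\[
[f,g]x=[fx,g]+[f,gx]+f(g\triangleright x)-g(f\triangleright x),
\]
so $\fh+[\fh,\fh]$ is $\fl$-stable too. By \eqref{restrict} and Lemma~\ref{lem: Q}, its elements restrict on $W$ to elements of $\cQ$. Hence $[\fh,\fh]\subset\fh$ by \eqref{char}, and $\fh\oplus\fl$ is a subalgebra.

The map $\cQ\to W^\vee$ is a quasi-isomorphism. So $H(W)$ has finite-dimensional weight spaces, all in weights $\leq-\one$. By the K\"unneth formula, $\cQ^{\ox k}\to(W^{\ox k})^\vee$ is then a quasi-isomorphism. Filtering by length, we conclude that $\fh\to\fl^\vee$ is a quasi-isomorphism, and hence so is $\fh\to\fk$.

The radical of the pairing on $\fh\oplus\fl$ is a dg ideal, and it is the kernel of the evaluation map $\fl\to\fh^\vee$. Since each $\fh_\alpha$ is finite-dimensional, the dual of this map is the injective quasi-isomorphism $\fh\to\fl^\vee$. So it is a surjective quasi-isomorphism.
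\end{proof}

Theorem~\ref{thm: double} is now proved.

\section{Obstructions to smaller models}\label{sec: sharp}
Finally we rule out two ways of simplifying Theorem~\ref{thm: double}. Part (1) below is a Lie-algebraic counterpart of the non-formality of derived functions on punctured affine space, for which see \cite{LYZ}.

\begin{prop}\label{prop: sharp}\leavevmode
\begin{enumerate}[\upshape(1)]
\item Suppose $\g$ is not nilpotent. Then $\g\ox\wh A$ is not formal. In any strict triple $(\fc,\fc_+,\fc_-)$ equivalent to $\cT$, the differential of $\fc_+$ and the bracket of $\fc_-$ are both nonzero.
\item No unital weighted dg commutative algebra with finite-dimensional weight spaces is joined to $A$ by weight-preserving quasi-isomorphisms of unital dg commutative algebras.
\end{enumerate}
\end{prop}
\begin{proof}
Write $K(M)$ for the Koszul complex of $z_1,\dots,z_n$ acting on $M$. By Lemma~\ref{lem: Th}, $\wh A$ is quasi-isomorphic over $O$ to a bounded \v Cech complex, on each summand of which some $z_i$ is invertible. So $K(\wh A)$ is acyclic, and hence so is $K(A)$. On the other hand $K(O)\simeq\CC$.

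(1) Let $\fc$ be joined to $\g\ox\wh A$ by quasi-isomorphisms. We show that $\fc$ has no dg ideal $\mathfrak i$ whose cohomology maps isomorphically onto $H^{n-1}(\fc)$.

By Engel's theorem there is $x\in\g$ and an $\ad x$-stable decomposition $\g=\g'\oplus\g''$ with $\ad x$ invertible on $\g'\neq0$. The classes $x\ox z_i$ span an abelian subalgebra of $H^0(\fc)$. Let $\fc_{\leq0}$ be the sum of $\fc^{<0}$ and the cocycles of degree $0$, and let $\ft\subset\fc_{\leq0}$ be the preimage of this subalgebra. Consider the map on Chevalley--Eilenberg homology
\[
H_\bullet(\ft,\fc_{\leq0})\to H_\bullet(\ft,\fc).
\]
Up to isomorphism it is unchanged by quasi-isomorphisms of $\fc$. If $\mathfrak i$ exists then this map is injective, because $\fc_{\leq0}\to\fc/\mathfrak i$ is a quasi-isomorphism of $\ft$-modules. But for $\g\ox\wh A$ it has a direct summand isomorphic to $\g'\ox H(K(O))\to\g'\ox H(K(\wh A))=0$. So $\mathfrak i$ does not exist.

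If $\fc$ had zero differential, we could take $\mathfrak i=\fc^{n-1}$. This proves non-formality. In a strict triple, nondegeneracy shows that if $\dd$ vanishes on $\fc_+$ then it vanishes on $\fc$. Likewise, if $\fc_-$ is abelian then $[\fc,\fc_-]\subset\fc_-^\perp=\fc_-$, and we could take $\mathfrak i=\fc_-$.

(2) Suppose $B$ is such an algebra, and let $R$ be its finite-dimensional subalgebra of degree $0$ and weight $0$. Idempotents of $R$ are cocycles, so the primitive ones split $B$ into a product of dg algebras. Since $H^0(B)_0=\CC$, all factors but one are acyclic. We may therefore assume that $R$ is local.

Represent the coordinates by homogeneous cocycles $z_i\in B^0$. Acyclicity of the Koszul complex is unaffected by quasi-isomorphisms and by the choice of representatives. So in $R$ we can write
\[
1=\dd b+\sum_iz_ia_i ,
\]
and one of these terms is a unit. The inverse of an invertible cocycle is a cocycle. If $\dd b$ is a unit then $1$ is exact, and if $z_ia_i$ is a unit then $z_i$ is invertible in $H^0(B)=\CC[z_1,\dots,z_n]$. Both are impossible.
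\end{proof}

\end{document}
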